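\documentclass[a4paper,10pt,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\One}{\mathbf{1}}
\DeclareMathOperator{\Prb}{\mathbb{P}}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\mainmatter
\title{A Short Proof that the Graph of the Pedigree Polytope is Asymptotically Almost Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for the Graph of the Pedigree Polytope}
\institute{}
\maketitle

\begin{abstract}
  The Pedigree polytope is an extension of the Symmetric Traveling Salesman Problem polytope which has one vertex for each tour.
  Makkeh, Pourmoradnasseri, and Theis (2016) proved that each of its vertices is adjacent to a $1-o(1)$ fraction of the others, as the number~$n$ of cities grows.

  We derive their theorem directly from the definition of the polytope, with the error term $O(1/\log n)$.
  The proof is a first-moment estimate for the dimension of the smallest face containing a fixed and a random vertex.
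  It needs neither a combinatorial criterion for adjacency nor a concentration inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}
The graph of the Symmetric Traveling Salesman Problem (TSP) polytope is a difficult object.
Papadimitriou~\cite{Pap78} showed that recognizing its non-edges is NP-complete.
Gr\"otschel and Padberg~\cite{GP85} conjectured that its diameter is~2, and this prompted the study of related polytopes whose graphs are easier to handle.

Among these are Arthanari's \textit{Pedigree polytopes}~\cite{Art06,AU00}.
Like the TSP polytope, the Pedigree polytope for $n$~cities has a vertex for each of the $(n-1)!/2$ cycles with node set $[n]:=\{1,\dots,n\}$.
Two cycles which are adjacent on the TSP polytope are also adjacent on the Pedigree polytope~\cite{Art13}.

The purpose of this paper is to give a short proof of the following result.

\begin{theorem}[Makkeh, Pourmoradnasseri, Theis~\cite{MPTa,MPTb}]\label{thm:main}
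  As $n\to\infty$, the graph of the Pedigree polytope for $n$~cities has minimum degree $(1-o(1))\cdot(n-1)!/2$.
\end{theorem}

The only earlier proof we know is the original one, outlined in~\cite{MPTa} and given in full in~\cite{MPTb}.
It starts from Arthanari's theorem~\cite{Art06} that two cycles are adjacent exactly when an auxiliary ``pedigree graph'' is connected.
Two players build the cycles by inserting one node after another: Alice does so arbitrarily, Bob at random.
A case analysis bounds the joint transition probabilities of the number of components of the pedigree graph and the number of edges shared by the cycles.
The Azuma--Hoeffding inequality shows that Alice must often insert into an unshared edge.
This gives a constant chance that two components merge between times $n$ and~$2n$, which is then amplified and applied repeatedly.

\paragraph{Here is an informal account of the new proof.}
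We keep the two players, and we keep the guiding idea of~\cite{MPTa,MPTb}: obstacles to adjacency arise only twice in expectation, while Bob has a chance of at least $1/n$ to remove one whenever Alice uses an unshared edge.
Two things change.

First, we measure the obstacles by the dimension of the smallest face containing the two cycles.
All we need to know about this dimension follows from a few linear equations, so neither the pedigree graph nor Arthanari's theorem is used.

Second, we do not wait for the obstacles to disappear one by one.
The dimension starts at~0, so in expectation it can drop at most twice.
If it stayed above~1 with probability bounded away from~0, the expected number of drops would diverge like $\sum 1/n$.
The shared edges need no tracking: Alice's cycle is fixed before Bob's is drawn, so the edge she uses at time~$n$ is shared with probability exactly $2/(n-1)$.

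\paragraph{In the rest of the paper,}
Section~\ref{sec:defs} contains the definitions and a quantitative form of Theorem~\ref{thm:main}.
Section~\ref{sec:random} computes two probabilities, Section~\ref{sec:game} describes how the dimension changes in one step, and Section~\ref{sec:proof} combines the two.
We close with two questions.

\section{Definitions and the Precise Result}\label{sec:defs}
\subsection{Growing a Cycle}
Cycles are undirected, and we identify them with their edge sets.
Cycles have \textit{nodes}; polytopes have \textit{vertices}.
To \textit{insert} the node $k+1$ into the edge $\{i,j\}$ of a cycle on~$[k]$ is to replace that edge by $\{i,k+1\}$ and $\{j,k+1\}$.
Every cycle~$C$ on~$[n]$, $n\ge3$, arises from the triangle on~$[3]$ by a unique sequence of insertions.
We write $C_3,\dots,C_n=C$ for the successive cycles, and $c_k\in C_k$ for the edge which receives the node $k+1$.
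The sequence $(c_3,\dots,c_{n-1})$ is the \textit{pedigree} of~$C$.

Following~\cite{MPTa}, we call an unending sequence of insertions an \textit{infinite cycle}.
Throughout, Alice holds an arbitrary fixed infinite cycle~$A$, with cycles~$A_n$ and chosen edges $a_n\in A_n$.
Bob holds a random infinite cycle~$B$: given~$B_n$, he draws $b_n$ uniformly from the $n$~edges of~$B_n$.
Since all pedigrees are equally likely, $B_n$ is uniformly distributed over the cycles on~$[n]$.

\subsection{The Polytope and the Smallest Face}
A cycle~$C$ on~$[n]$ is encoded by the $0/1$-vector which has a coordinate $x_{k,e}$ for each $3\le k<n$ and each pair $e\subseteq[k]$, with
\begin{equation*}
  x_{k,e}=1 \quad\Longleftrightarrow\quad c_k=e .
\end{equation*}
The \textit{Pedigree polytope}~$P_n$ is the convex hull of these vectors~\cite{Art06}; thus $P_3$ is a point.
Being distinct $0/1$-vectors, they are all vertices, and we identify them with the cycles.
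Deleting the coordinates $x_{n,e}$ defines a linear map $\pi\colon P_{n+1}\to P_n$, which sends $C_{n+1}$ to~$C_n$.

Whether a pair $e\subseteq[n]$ is an edge of the cycle is expressed by an affine function $y_{n,e}$ of the coordinates.
(These are the slack variables of the multistage insertion formulation~\cite{AU00}.)
Namely, let $y_{3,e}:=1$ for the three pairs $e\subseteq[3]$, and, for pairs $e\subseteq[n]$ and nodes $i\in[n]$, let
\begin{equation}\label{eq:y}
  y_{n+1,e}:=y_{n,e}-x_{n,e},
  \qquad
  y_{n+1,\{i,n+1\}}:=\sum_{f\ni i}x_{n,f}.
\end{equation}
This is just the rule for inserting a node.
So, at a vertex~$C$ of~$P_n$, the function $y_{n,e}$ is~1 if $e\in C$ and 0~otherwise.
Note that on $P_{n+1}$, the value of $y_{n,e}$ at a point depends only on the image of that point under~$\pi$.

Let $F_n$ be the smallest face of~$P_n$ containing $A_n$ and~$B_n$, and let
\begin{equation*}
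  d_n:=\dim F_n .
\end{equation*}
Then $d_n=0$ means that $A_n=B_n$, and $d_n=1$ means that $A_n$ and~$B_n$ are adjacent.

\begin{fact}\label{fact:const}
  If one of the functions $x_{k,e}$, $y_{n,e}$ on~$P_n$ has the same value at $A_n$ and at~$B_n$, then it is constant on~$F_n$.
\end{fact}
\begin{proof}
  The function maps $P_n$ into $[0,1]$, and the common value is 0 or~1.
  Hence the points of~$P_n$ with that value form a face containing $A_n$ and~$B_n$.
\qed
\end{proof}

\subsection{A Quantitative Form of Theorem~\ref{thm:main}}
\begin{theorem}\label{thm:quant}
  For every infinite cycle~$A$ and every $N\ge4$,
  \begin{equation*}
    \Prb\bigl(\, d_m\ge 2 \text{ for some } m\ge N \,\bigr) \;\le\; \frac{5}{\ln(N/3)} .
  \end{equation*}
\end{theorem}

Every vertex of~$P_N$ is of the form~$A_N$ for some~$A$, and $B_N$ is a uniformly random vertex.
So Theorem~\ref{thm:quant} shows that every vertex of~$P_N$ has at least
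\begin{equation*}
  \Bigl(1-\frac{5}{\ln(N/3)}\Bigr)\frac{(N-1)!}{2}-1
\end{equation*}
neighbors, which gives Theorem~\ref{thm:main}.
As it treats all $m\ge N$ at once, it also covers the strengthening remarked on in~\cite[Section~2.3]{MPTa}.

\section{Shared Edges of Random Cycles}\label{sec:random}
Let $I_n$ be the event that $a_n$ and~$b_n$ are two distinct edges of $A_n\cap B_n$.
In the language of~\cite{MPTa,MPTb}, this is the creation of an isolated vertex of the pedigree graph, and the identity $\sum_{n\ge3}\Prb(I_n)=2$ is due to them.

\begin{lemma}\label{lem:random}
  For all $n\ge3$,
  \begin{equation*}
    \Prb(a_n\in B_n)=\frac{2}{n-1}
    \qquad\text{and}\qquad
    \sum_{k\ge n}\Prb(I_k)=\frac{4}{n-1}.
  \end{equation*}
\end{lemma}
\begin{proof}
  By symmetry, a fixed pair is an edge of~$B_n$ with probability $n/\binom n2=2/(n-1)$.

  Two given edges with one common node lie in $(n-3)!$ cycles on~$[n]$, and two disjoint edges lie in $2(n-3)!$ cycles.
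  Among the edges of $A_n\setminus\{a_n\}$, two meet~$a_n$ and $n-3$ do not.
  The event~$I_n$ says that $B_n$ contains both $a_n$ and one of these edges, and that Bob picks the latter.
  Hence
  \begin{equation*}
    \Prb(I_n)
    =\frac{2\cdot(n-3)!+(n-3)\cdot 2(n-3)!}{(n-1)!/2}\cdot\frac1n
    =\frac{4}{n(n-1)}
    =\frac4{n-1}-\frac4n,
  \end{equation*}
  and the sum telescopes.
\qed
\end{proof}

\section{The Dimension Game}\label{sec:game}
Bob would like to keep the dimension below~2.
The next lemma, which is deterministic, says when it can rise and when he can make it drop.

\begin{lemma}\label{lem:dim}
  Let $n\ge3$.
  \begin{enumerate}
  \item[(a)] We have $d_{n+1}\le d_n+1$, and $d_{n+1}\le d_n$ unless $I_n$ occurs.
  \item[(b)] If $d_n\ge2$ and $a_n\notin B_n$, then there is an edge $f\in B_n$ such that the move $b_n=f$ results in $d_{n+1}<d_n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
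  Write $a:=a_n$ and $b:=b_n$.
  The preimage $\pi^{-1}(F_n)$ is a face of $P_{n+1}$ containing $A_{n+1}$ and $B_{n+1}$, so $\pi(F_{n+1})\subseteq F_n$.

  Consider the coordinates $x_{n,e}$ which $\pi$ deletes.
  They sum to~1, and by Fact~\ref{fact:const} those with $e\notin\{a,b\}$ vanish on~$F_{n+1}$.
  Moreover, if $a\notin B_n$, then $a$ is an edge neither of $B_{n+1}$ nor of $A_{n+1}$, where it has just been subdivided.
  In that case $y_{n+1,a}=y_{n,a}-x_{n,a}$ vanishes on~$F_{n+1}$, again by Fact~\ref{fact:const}.
  The same applies with the players exchanged.
  Thus the following equations hold on~$F_{n+1}$:
  \begin{align}
    x_{n,a}&=1          &&\text{if } a=b;        \label{eq:same}\\
    x_{n,a}+x_{n,b}&=1  &&\text{if } a\ne b;     \label{eq:sum}\\
    x_{n,a}&=y_{n,a}    &&\text{if } a\notin B_n;\label{eq:a}\\
    x_{n,b}&=y_{n,b}    &&\text{if } b\notin A_n.\label{eq:b}
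  \end{align}

  (a)
  By \eqref{eq:same} and~\eqref{eq:sum}, a point of $F_{n+1}$ is determined by its image under~$\pi$ together with either one of $x_{n,a}$, $x_{n,b}$.
  So $d_{n+1}\le d_n+1$.
  If $I_n$ does not occur, then one of \eqref{eq:same}, \eqref{eq:a}, \eqref{eq:b} applies, and the image alone determines the point.
  Then $\pi$ is injective on~$F_{n+1}$, whence
  \begin{equation}\label{eq:inj}
    d_{n+1}=\dim\pi(F_{n+1})\le d_n .
  \end{equation}

  (b)
  As $d_n\ge2$, the face~$F_n$ has a vertex~$C$ other than $A_n$ and~$B_n$.
  Fact~\ref{fact:const}, applied to the functions $y_{n,e}$, gives
  \begin{equation*}
    A_n\cap B_n\;\subseteq\; C\;\subseteq\; A_n\cup B_n .
  \end{equation*}
  If $a\in C$, take $f\in C\setminus A_n$; if $a\notin C$, take $f\in B_n\setminus C$.
  Such an edge exists because the three cycles are distinct and have $n$~edges each.
  In both cases the inclusions show that $f\in B_n\setminus A_n$, and $C$ contains both or neither of $a$ and~$f$.

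  Now let Bob play $b=f$.
  Then $I_n$ does not occur, so \eqref{eq:inj} holds.
  By \eqref{eq:sum}--\eqref{eq:b}, every point of $\pi(F_{n+1})$ satisfies
  \begin{equation*}
    y_{n,a}+y_{n,f}=1 .
  \end{equation*}
  At the point $C\in F_n$, however, the left-hand side is 0 or~2.
  Hence the inequality in~\eqref{eq:inj} is strict.
\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:quant}}\label{sec:proof}
Let $p$ be the probability in the theorem, and let $D_n$ be the event that $d_{n+1}<d_n$.
We estimate the expected number of drops from both sides.

By Lemma~\ref{lem:dim}(a), the indicators of $I_n$ and~$D_n$ satisfy $d_{n+1}-d_n\le\One_{I_n}-\One_{D_n}$.
Sum this over $n=3,\dots,N$ and take expectations.
Since $d_3=0\le d_{N+1}$, Lemma~\ref{lem:random} yields
\begin{equation}\label{eq:upper}
  \sum_{n=3}^N\Prb(D_n)\;\le\;\sum_{n=3}^N\Prb(I_n)\;\le\;2 .
\end{equation}

Now let $3\le n\le N$.
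If $d_m\ge2$ for some $m\ge N$, then, by Lemma~\ref{lem:dim}(a), either $d_n\ge2$ or one of the events $I_k$ with $k\ge n$ occurs.
So Lemma~\ref{lem:random} gives $\Prb(d_n\ge2)\ge p-4/(n-1)$, and then
\begin{equation*}
  \Prb\bigl(d_n\ge2 \text{ and } a_n\notin B_n\bigr)\;\ge\;p-\frac{6}{n-1}.
\end{equation*}
The event on the left is determined by~$B_n$.
Given any $B_n$ for which it holds, Bob picks the edge~$f$ of Lemma~\ref{lem:dim}(b) with probability~$1/n$, and then $D_n$ occurs.
Therefore
\begin{equation}\label{eq:lower}
  \sum_{n=3}^N\Prb(D_n)
  \;\ge\;\sum_{n=3}^N\Bigl(\frac pn-\frac{6}{n(n-1)}\Bigr)
  \;\ge\;p\ln(N/3)-3 .
\end{equation}
Together, \eqref{eq:upper} and~\eqref{eq:lower} give $p\ln(N/3)\le5$.
This proves Theorem~\ref{thm:quant}, and with it Theorem~\ref{thm:main}.
\qed

\section{Some Further Questions}
We have aimed at a short argument rather than a good error term.
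For instance, Lemma~\ref{lem:dim}(b) offers Bob a single good edge, however large the dimension is.
What is the exact asymptotic behavior of the largest number of non-neighbors of a vertex of~$P_n$, and which cycles attain it?

The computation in Section~\ref{sec:proof} uses little about pedigrees.
It requires a sequence of polytopes, each projecting onto the previous one, in which the probabilities that the smallest face gains a dimension are summable, while the chances to remove an excess dimension are not.
Which other polytopes arising from step-by-step constructions have these properties?

\end{document}
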